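# A Short Proof of the 80% Guarantee for Online Resource Allocation with Patient Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delivery and ride-sharing platforms meet customers who will wait for service if they are promised it on arrival. Golrezaei and Yao modeled such partially patient customers under adversarial arrivals. Their main theorem states that, for any number of customer types, optimized nested booking limits attain at least 80% of the best possible competitive ratio. We give a short, self-contained proof. We analyze nested limits one reward threshold at a time, and we bound all online algorithms by a single two-period input and its truncations. The two resulting bounds are compared by one integral, with no case distinction on the rewards. The proof also covers randomized competitors, and a few more lines raise the constant to 0.81.

## 1. Introduction

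A platform with limited capacity must answer each request before it knows which requests will follow. The classical safeguard is a system of nested booking limits, which caps the capacity sold to low-reward customers and so protects some for high-reward ones. When all customers need immediate service, such limits are optimal in the worst case (Ball and Queyranne 2009).

Some customers will accept service in the next period, provided that it is promised now. These promises help in the current period and burden the next one. Golrezaei and Yao (2021), henceforth GY, introduced a model of this trade-off and extended nested limits to it, under the name *nested POLYRA algorithms*. They proved that the best such algorithm is within a factor 0.8 of optimal.

Their proof uses a characterization of nested algorithms and ten lemmas. These involve auxiliary knapsack programs, a family of upper-bound linear programs (LPs) with explicit dual solutions, and case distinctions on the rewards. We show that much less is needed.

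### 1.1. Our Contributions

We reprove Theorem 9 of GY for all numbers of types and all rewards. Statement numbers refer to the arXiv version of GY. No outside result is used in our proofs.

**A threshold analysis of nested algorithms (Section 4).** We count the served agents above each reward threshold. Each count is limited either by the capacity or by the booking limits. This observation gives GY's LP characterization of nested algorithms (their Theorem 2 and Lemma 1) without auxiliary programs.

**One upper bound for all rewards (Section 5).** GY compare with the minimum of two expressions, derived from a family of LPs. We send only the patient types whose reward is below an explicit cutoff. All multipliers are then nonnegative, and summation by parts gives a single bound, valid also for randomized algorithms.

**A comparison without cases (Section 5).** A one-line differential inequality bounds the reward of explicit nests. The denominators of the upper and lower bounds differ by a Riemann sum for a logarithm. The constant 4/5 then follows from $2e>5$ and two standard inequalities.

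## 2. Related Works

**Single-leg revenue management.** Ball and Queyranne (2009) found the optimal competitive ratio without patience, using inputs that arrive in increasing order of reward and may stop at any point. Lan et al. (2008) extended the analysis to known demand bounds, and Balseiro et al. (2022) to predictions. Our upper bound uses the same kind of input. Splitting the analysis at the highest rejected type is also standard in this literature.

**Upfront commitment.** GY is the closest work and contains the only earlier proof known to us. The model, the algorithm and its LP are theirs. Their benchmark follows the resource augmentation approach of Kalyanasundaram and Pruhs (2000).

We also keep three of their ingredients: the explicit nests (their Definition 6), the estimate for these nests (their Lemma 9), and the family of hard inputs with the linear inequalities it imposes (their Lemma 5). What is new is the threshold argument, the proof of the estimate, the cutoff that selects one hard input, and the final comparison. GY also give exactly optimal algorithms for three types, which we do not revisit.

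**Greedy algorithms.** Our differential inequality is a continuous form of the familiar $1-1/e$ argument for greedy algorithms (Nemhauser et al. 1978).

## 3. Problem Setup

### 3.1. Model Definition

There are $K$ agent types with rewards $0=r_0<r_1<\dots<r_K$. For some $1\le M<K$, types $1,\dots,M$ are *partially patient* and the others are *impatient*. We write $[m]=\{1,\dots,m\}$. Each period $t\in[T]$ has two phases.

**Arrival phase.** A sequence $I_t$ of agents arrives. The algorithm sees each agent's type and irrevocably accepts or rejects the agent. Fractional acceptance is allowed.

**Service phase.** The algorithm serves up to $C$ accepted agents and collects their rewards. An accepted impatient agent must be served in its arrival period. An accepted partially patient agent must be served in that period or the next. A final period $T+1$ has capacity $C$ and no arrivals.

We measure amounts of agents in units of $C$ and rewards in units of $r_{M+1}$. Thus, without loss of generality,
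$$C=1,\qquad r_{M+1}=1 .$$
A *batch* of type $i$ is a run of type $i$ agents of total amount at least 1.

### 3.2. Objective and Benchmark

Let $\mathrm{opt}(I_t)$ be the largest reward obtainable by serving an amount at most 1 of the agents in $I_t$. Let $\mathrm{Rew}_{\mathcal A,t}$ be the reward that algorithm $\mathcal A$ collects in period $t$. The per-period feature-augmented *competitive ratio* (CR) of $\mathcal A$ is
$$\inf\ \frac{\mathrm{Rew}_{\mathcal A,t}}{\mathrm{opt}(I_t)},$$
taken over all $T$, all inputs, and all periods $t$ with $I_t$ nonempty. For a randomized algorithm, the input is fixed in advance and the numerator is an expectation.

## 4. Nested POLYRA Algorithms

The algorithm stores accepted agents in two rows. Row 1 holds agents to be served now and is open to all types. Row 2 holds agents who may be postponed and is open to types $1,\dots,M$. Let $\mu_k$ be the number of rows open to type $k$, so $\mu_k=2$ for $k\le M$ and $\mu_k=1$ for $k>M$.

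**Definition 1 (Nested Algorithm).** Fix *nests* $0=n_0\le n_1\le\dots\le n_K=1$, and put $\Delta n_i=n_i-n_{i-1}$.

- *Limits.* For every $k$, each row open to type $k$ may hold an amount at most $n_k$ of types $1,\dots,k$.
- *Acceptance.* An arriving agent is placed in row 2, if open to it, as far as the limits allow. The remainder is placed in row 1 as far as the limits allow, and the rest is rejected.
- *Service.* All of row 1 is served. The leftover capacity goes to row 2 in decreasing order of reward. The unserved part of row 2 is *postponed*: it becomes row 1 of the next period, and row 2 starts empty.

Postponed agents already satisfy the limits of row 1, so all commitments are kept.

**Definition 2 (Optimized Nested Algorithm).** Let $\Gamma^*$ be the maximum of $\gamma$ over all nests $n$ and all numbers $s_i^j$, $1\le i\le j\le K$, that satisfy
$$\sum_{i=1}^j r_is_i^j\ge\gamma r_j,\qquad \sum_{i=1}^j s_i^j\le1,\qquad \Delta n_i\le s_i^j\le\mu_j\Delta n_i. \tag{1}$$
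The *optimized nested algorithm* uses the nests of an optimal solution.

This is the LP in Definition 4 of GY. Their constraints only force $n_K\le1$, but raising $\Delta n_K$ and $s_K^K$ together until $n_K=1$ preserves feasibility.

**Theorem 1 (CR of Nested Algorithms).** *For fixed nests $n$, the CR of the nested algorithm is the largest $\gamma$ for which (1) has a solution $s$. In particular, the optimized nested algorithm has CR $\Gamma^*$.*

**Intuition for Theorem 1.** Let $k$ be the highest type that is rejected or postponed in a period. Above $k$, the algorithm serves everyone who arrives. For each threshold $i\le k$, it serves at least as many agents of type $i$ or higher as the vector $s^k$ does. The full proof is in Appendix A.

## 5. Near-Optimality of the Optimized Nested Algorithm

The guarantee depends on the rewards only through the following constant, which is the reciprocal of the Ball–Queyranne ratio for the impatient types:
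$$G=1+\sum_{i=M+2}^K\frac{r_i-r_{i-1}}{r_i}\ \ge\ 1+\frac{r_K-1}{r_K}\ =\ 2-\frac1{r_K}\ \ge\ 1. \tag{2}$$

**Theorem 2 (Main Theorem).** *For any rewards $0<r_1<\dots<r_K$ and any $M\in[K-1]$, let $\Gamma$ be the CR of any non-anticipating algorithm, deterministic or randomized. Then*
$$\Gamma^*\ \ge\ f(G)\,\Gamma\ \ge\ 0.8\,\Gamma,\qquad\text{where}\quad f(G)=\frac{1-\frac12e^{1-2G}}{1+\frac{\ln G}{2G}} .$$

The partially patient types enter the proof through one nonnegative function,
$$\Phi(c)=\sum_{i=1}^M(r_i-r_{i-1})\Big(\frac1{r_i}-c\Big)^+,\qquad\text{where } x^+=\max(x,0).$$
Appendix B proves Theorem 2 in three steps:

1. Every algorithm satisfies $\Gamma\le 2/(2G+\Phi(G))$.
2. Explicit nests give $\Gamma^*\ge(2-e^{1-2G})/(2G+\Phi(1))$.
3. The denominators are close, since $\Phi(1)\le\Phi(G)+\ln G$.

**Intuition for Step 1.** A unit of patient type $i$ uses one unit of capacity. Its reward helps meet the targets set by the impatient types, but this help saves at most $Gr_i$ units of capacity. An adversary therefore gains by sending the patient types with $r_i<1/G$.

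## 6. Conclusion

The 80% guarantee rests on a count at each reward threshold, one hard input, and one explicit choice of nests. The same argument shows that the constant 0.8 is not tight (Remark 1). We do not determine the best constant, or the optimal CR for general $K$.

## References

Ball MO, Queyranne M (2009) Toward robust revenue management: Competitive analysis of online booking. *Operations Research* 57(4):950–963.

Balseiro SR, Kroer C, Kumar R (2022) Single-leg revenue management with advice. arXiv:2202.10939.

Golrezaei N, Yao E (2021) Upfront commitment in online resource allocation with patient customers. arXiv:2108.03517. Journal version: *Management Science* (2025), doi:10.1287/mnsc.2022.03335.

Kalyanasundaram B, Pruhs K (2000) Speed is as powerful as clairvoyance. *Journal of the ACM* 47(4):617–643.

Lan Y, Gao H, Ball MO, Karaesmen I (2008) Revenue management with limited demand information. *Management Science* 54(9):1594–1609.

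Nemhauser GL, Wolsey LA, Fisher ML (1978) An analysis of approximations for maximizing submodular set functions—I. *Mathematical Programming* 14:265–294.

## Appendix A. Proof of Theorem 1

**The CR is at least $\gamma$.** Let $(n,s,\gamma)$ satisfy (1) with $\gamma\ge0$. The constraints for $j=1$ give $\gamma\le1$.

Fix an input and a period. Let $A_i$ and $O_i$ be the amounts of agents of type at least $i$ served in this period by the algorithm and by the benchmark. Their rewards are
$$\sum_{i=1}^K(r_i-r_{i-1})A_i\qquad\text{and}\qquad\sum_{i=1}^K(r_i-r_{i-1})O_i .$$

Let $k$ be the highest type of which a positive amount is rejected or postponed in this period. If there is none, the algorithm serves all arrivals and we are done. For $i>k$, it serves all arrivals of type at least $i$, so $A_i\ge O_i\ge\gamma O_i$. For $i\le k$, we claim that
$$A_i\ge\sum_{l=i}^k s_l^k. \tag{3}$$

- *Some agent of type at least $i$ is postponed.* Then the capacity is exhausted, and no row 2 agent of type below $i$ is served. Row 1 holds at most $n_{i-1}$ of the types below $i$. By (1),
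$$A_i\ \ge\ 1-n_{i-1}\ \ge\ 1-\sum_{l<i}s_l^k\ \ge\ \sum_{l=i}^ks_l^k .$$

- *No agent of type at least $i$ is postponed.* Then type $k$ suffered a rejection. At that moment, each of the $\mu_k$ rows open to type $k$ had reached a limit $n_\ell$ with $\ell\ge k$. Each of these rows therefore held at least $n_\ell-n_{i-1}\ge n_k-n_{i-1}$ of types at least $i$, and all of those agents are served. By (1),
$$A_i\ \ge\ \mu_k(n_k-n_{i-1})\ \ge\ \sum_{l=i}^ks_l^k .$$

This proves (3). Using (3), then (1), then $O_i\le1$, we get
$$\sum_{i=1}^k(r_i-r_{i-1})A_i\ \ge\ \sum_{l=1}^kr_ls_l^k\ \ge\ \gamma r_k\ \ge\ \gamma\sum_{i=1}^k(r_i-r_{i-1})O_i .$$
Adding the terms with $i>k$ shows that the CR is at least $\gamma$.

**The bound is exact.** This direction is not needed for the 80% guarantee. In the following inputs, types arrive in increasing order with two batches each.

For $j\le M$, send types $1,\dots,j$ in period 1. Each row then holds $\Delta n_i$ of every type $i\le j$.

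For $j>M$, send all types in period 1. This fills row 1, so all of row 2 is postponed. Then send types $M+1,\dots,j$ in period 2. Row 1 now holds $\Delta n_i$ of every type $i\le j$, and row 2 is empty.

In both cases the benchmark earns $r_j$ in the last period with arrivals. The amounts $s_i^j$ served in that period satisfy (1), with $\gamma$ equal to the CR. ∎

## Appendix B. Proof of Theorem 2

### B.1. Step 1: An Upper Bound

**Lemma 1 (Upper Bound).** *The CR $\Gamma$ of any non-anticipating algorithm satisfies $\Gamma\,(2G+\Phi(G))\le2$.*

*Proof.* Let $1,\dots,m$ be the types with $r_i<1/G$. Then $0\le m\le M$. Send one batch of each of the following types, in the order shown:
$$I_1:\ 1,\dots,m,\ M+1,\dots,K;\qquad\qquad I_2:\ M+1,\dots,K .$$
Let $p_i$ be the total reward of the type $i$ agents accepted over both periods. For a randomized algorithm, take expectations throughout. Put
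$$X=p_1+\dots+p_m,\qquad P_j=p_{M+1}+\dots+p_j\quad(j>M).$$

Suppose the input is cut off after a batch of type $j$. The algorithm's decisions up to the cut are unchanged, and the benchmark earns $r_j$ in the period of the cut. Hence
$$\begin{aligned}
p_1+\dots+p_j&\ge\Gamma r_j && (j\le m),\\
2X+P_j&\ge2\Gamma r_j && (M<j<K),\\
X+P_K&\ge2\Gamma r_K .
\end{aligned}\tag{4}$$
The first line comes from a cut in period 1. The second adds the inequalities for the cuts after type $j$ in periods 1 and 2. In either period, the algorithm earns at most $X$ plus the reward of the impatient agents accepted in that period. The third line adds the rewards of the two periods on the uncut input.

Set $1/r_{K+1}=0$. The nonnegative weights $\lambda_j=1/r_j-1/r_{j+1}$, for $M<j\le K$, satisfy
$$\sum_{j>M}\lambda_j=1,\qquad\sum_{j>M}\lambda_jr_j=G,\qquad\lambda_K=\frac1{r_K}.$$
By summation by parts, (4) and (2), the amount of impatient agents accepted is
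$$\sum_{i>M}\frac{p_i}{r_i}=\sum_{j>M}\lambda_jP_j\ \ge\ 2\Gamma G-\Big(2-\frac1{r_K}\Big)X\ \ge\ 2\Gamma G-GX .$$
Every accepted agent must be served by the end of period 2, so
$$2\ \ge\ \sum_{i\le m}\frac{p_i}{r_i}+\sum_{i>M}\frac{p_i}{r_i}\ \ge\ 2\Gamma G+\sum_{i\le m}w_ip_i,\qquad\text{where } w_i=\frac1{r_i}-G .$$
By the choice of $m$, the weights $w_1,\dots,w_m$ are positive and decreasing. Set $w_{m+1}=0$. Summation by parts and the first line of (4) give
$$\sum_{i\le m}w_ip_i\ \ge\ \Gamma\sum_{j\le m}(w_j-w_{j+1})r_j\ =\ \Gamma\sum_{i\le m}w_i(r_i-r_{i-1})\ =\ \Gamma\,\Phi(G).\qquad∎$$

### B.2. Step 2: Explicit Nests

**Lemma 2 (Lower Bound).** *Let $\alpha=1/(2G+\Phi(1))$. Then $\Gamma^*\ge\alpha\,(2-e^{1-2G})$.*

*Proof.* We exhibit a solution of (1) with $\gamma=\alpha(2-e^{1-2G})$. Take
$$\Delta n_i=\begin{cases}\alpha\,(r_i-r_{i-1})/r_i,& i\le M,\\ \alpha\,(2-r_M),& i=M+1,\\ 2\alpha\,(r_i-r_{i-1})/r_i,& i>M+1.\end{cases}$$
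Then $n_M=\alpha(\Phi(1)+r_M)$ and $n_K-n_M=\alpha(2G-r_M)$. Hence $n_K=1$ and $1-n_M\ge\alpha(2G-1)$. By telescoping,
$$\sum_{i\le j}r_i\Delta n_i=\begin{cases}\alpha r_j,& j\le M,\\ 2\alpha r_j,& j>M.\end{cases}\tag{5}$$
For $j>M$, the choice $s_i^j=\Delta n_i$ satisfies (1), because $\gamma\le2\alpha$.

For $j\le M$, consider a pool with $\Delta n_i$ of each type $i\le j$, and drain it in decreasing order of reward. Let $R(x)$ be the reward left after an amount $x$ has been drained, with $R=0$ once the pool is empty. The function $R$ is continuous and piecewise linear. While type $i$ is draining, $R'=-r_i$, and $R\le\alpha r_i$ by (5). Thus $R'\le-R/\alpha$ on every piece, and so
$$R(x)\le R(0)\,e^{-x/\alpha}=\alpha r_j\,e^{-x/\alpha}.$$
Stop at $x=1-n_j\ge\alpha(2G-1)$, and let $s_i^j$ be $\Delta n_i$ plus the drained amount of type $i$. Then $\Delta n_i\le s_i^j\le2\Delta n_i$ and $\sum_is_i^j\le n_j+x=1$. Finally,
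$$\sum_{i\le j}r_is_i^j=2\alpha r_j-R(x)\ \ge\ \alpha r_j\,(2-e^{1-2G})=\gamma r_j.\qquad∎$$

### B.3. Step 3: Comparing the Bounds

The function $t\mapsto\min(1/t,G)-1$ is nonnegative and nonincreasing on $(0,1]$, and $r_M<1$. Comparing a sum with an integral gives
$$\Phi(1)-\Phi(G)=\sum_{i=1}^M(r_i-r_{i-1})\Big(\min\Big(\frac1{r_i},G\Big)-1\Big)\le\int_0^1\Big(\min\Big(\frac1t,G\Big)-1\Big)\,dt=\ln G .$$
Since $\Phi(G)\ge0$, Lemmas 1 and 2 yield
$$\Gamma^*\ \ge\ \Big(1-\tfrac12e^{1-2G}\Big)\,\frac{2G+\Phi(G)}{2G+\Phi(G)+\ln G}\;\Gamma\ \ge\ f(G)\,\Gamma .$$

It remains to show $f(G)\ge4/5$ for $G\ge1$. We use $e^{G-1}\ge G$ and $2\ln G\le G-1/G$. The latter is an equality at $G=1$, and the difference of its sides has derivative $(1-1/G)^2\ge0$. Together with $2e>5$, these give
$$1-\tfrac12e^{1-2G}\ \ge\ 1-\frac1{2eG^2}\ >\ 1-\frac1{5G^2}$$
and
$$1+\frac{\ln G}{2G}\ \le\ 1+\frac{1-G^{-2}}4\ =\ \frac54\Big(1-\frac1{5G^2}\Big).$$
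Dividing the first bound by the second gives $f(G)>4/5$. This proves Theorem 2. ∎

**Remark 1 (The constant 0.81).** The inequality $f(G)\ge0.81$ is equivalent to $h(G)\ge0$, where
$$h(G)=0.19\,G-0.405\ln G-\tfrac12Ge^{1-2G}.$$
We have $G^2h''(G)=0.405-2G^2(G-1)e^{1-2G}$. On $G>1$, the subtracted term has the decreasing logarithmic derivative $2/G+1/(G-1)-2$, which vanishes at $G=2$. Its maximum is therefore $8e^{-3}<0.4$, so $h$ is convex on $[1,\infty)$. Since $h(1.1)>0.004$ and $0<h'(1.1)<0.003$, the tangent at $1.1$ is positive on $[1,\infty)$, and so is $h$. Hence $\Gamma^*\ge0.81\,\Gamma$.

**Remark 2 (Two types).** If $K=2$ and $M=1$, then $G=1$ and $\Phi(1)=1-r_1$. The pool in Lemma 2 drains completely, because $1-n_1\ge\alpha=\Delta n_1$. So $\Gamma^*\ge2\alpha$, which matches Lemma 1. This recovers the optimal ratio $2/(3-r_1/r_2)$ of Theorem 4 of GY.
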